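\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NPSPACE}{\textsf{NPSPACE}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\blank}{\square}
\newcommand{\init}{\mathrm{init}}
\newcommand{\acc}{\mathrm{acc}}

\title{On Reachability in Affine Register Machines: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jaax and Kiefer that
reachability is PSPACE-complete for machines with one integer register and
affine updates.
The lower bound rests on one division with remainder: a single affine function
checks the leading digits of a number, removes them, and appends new digits at
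the other end.
This simulates a Turing machine directly, with no need for control states.
For the upper bound, which is usually quoted from work on polynomial updates,
we include an elementary argument.
The only theorem we use without proof is Savitch's.
\end{abstract}

\section{Introduction} \label{sec-intro}

\subparagraph*{Affine register machines.}

An \emph{affine register machine} is a finite graph whose edges carry
assignments $x := ax+b$ to one integer variable.
The machine cannot inspect this variable, so every path of the graph can be
executed.
Nevertheless, Jaax and Kiefer~\cite{JK20} proved that it is \PSPACE-complete to
decide whether one given configuration leads to another.
Finkel, G\"oller and Haase~\cite{FGH13} had shown this for polynomial updates,
and Niskanen~\cite{Niskanen17} for polynomial updates without control states.

In this paper, \textbf{we prove the theorem of Jaax and Kiefer directly from
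the definition of \PSPACE.}

\subparagraph*{Earlier proofs.}

The reduction in~\cite{JK20} starts from bounded one-counter automata.
It enforces the bound by guessing the counter value bit by bit, in such a way
that a wrong guess expels the register from an interval for good.
Much of the work lies in the hardness of the source problem, a theorem of
Fearnley and Jurdzi\'nski~\cite{FJ15}.
Their proof passes from quantified Boolean formulas through subset-sum games and
counter-stack automata.
The recent one-state version of that theorem~\cite{Chen26} also uses subset-sum
games, followed by two intermediate models.

The work closest to ours is by Tang, Zhang and Xia~\cite{TZX26}.
They answered a question from~\cite{JK20} by proving hardness without control
states, even for a bounded number of functions with any fixed common slope of at
least~$3$.
They turn a Turing machine into tiles acting on a queue, and encode tile
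sequences as discounted sums.
Signed codes and error estimates force the tiles to be legal and correctly
spaced, and a clearing phase with a marker yields a finite run.
For a boundedness problem they give a second tile encoding, whose slope depends
on the input.
Both \cite{JK20} and~\cite{TZX26} take the general upper bound
from~\cite{FGH13}.

\subparagraph*{Rotating words.}

Our lower bound can be seen in one example.
The function $x \mapsto 100x - 1200000 + 98$ sends $12345$ to $34598$: it
removes the prefix $12$ and appends the suffix~$98$.
Moreover, an integer is sent into $\{0,\ldots,99999\}$ \emph{only if} it is a
five-digit number that begins with~$12$.
Thus the function both tests and applies the rewriting rule
$12\,w \Rightarrow w\,98$.
Rules of this shape can rotate a word and rewrite it locally, which is all that
a space-bounded Turing machine needs.
The reduction uses no intermediate hard problem, no gadgets or tiles, and no
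growth or error estimates.
It produces a machine with one state, so it also reproves stateless hardness,
though not the refinement of~\cite{TZX26} to a prescribed slope.

The ingredients have precedents.
Rules $uw \Rightarrow wv$, and their use for rewriting by rotation, are due to
Post~\cite{Post43}.
Letting the target value take the place of guards is the idea
behind~\cite{JK20}, and a queue is kept in the digits of the register
in~\cite{TZX26}.
The simplification comes from the observation that, in ordinary positional
notation, a length-preserving Post rule is already an affine function.
Our upper bound follows the plan of~\cite{FGH13}, which is to store small values
exactly and large values by their residues.
In the stateless case, Fremont~\cite{Fremont13} also computed modulo a
translation.
For this half we claim only a short execution of the plan in the affine case.

\subparagraph*{Organization of the paper.}

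Section~\ref{sec-prelims} fixes notation, and Section~\ref{sec-main} states the
theorem.
The proof has two independent parts:
\begin{enumerate}
\item Section~\ref{sec-lower} proves \PSPACE-hardness.
It replaces the reduction of~\cite{JK20} together with the theorem
of~\cite{FJ15}.
\item Section~\ref{sec-upper} proves membership in \PSPACE.
It replaces the appeal to~\cite{FGH13}.
\end{enumerate}
Section~\ref{sec-conclusion} has closing remarks.

\section{Preliminaries} \label{sec-prelims}

An \emph{affine register machine} consists of a finite set $Q$ of \emph{states}
and finitely many \emph{transitions} $p \trans{ax+b} p'$, where $p,p' \in Q$ and
$a,b \in \Z$.
We call $a$ the \emph{slope} and $b$ the \emph{offset}.
A \emph{configuration} is a pair in $Q \times \Z$.
The transition above gives a \emph{step} $(p,z) \to (p',az+b)$ for every
$z \in \Z$.
A \emph{run} is a finite, possibly empty, sequence of consecutive steps, and
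$\to^*$ denotes the existence of a run.
Integers in the input are written in binary.

We allow parallel transitions.
This is only a convenience: to obtain at most one transition per pair of states,
as in the formal definition in~\cite{JK20}, replace each $p \trans{ax+b} p'$ by
$p \trans{ax+b} p'' \trans{x} p'$ with a fresh state~$p''$.

Let $B \ge 2$ and $\Sigma = \{0,\ldots,B-1\}$.
For $w \in \Sigma^*$ let $[w]$ be the number with base-$B$ digits~$w$, most
significant digit first.
Leading zeros are allowed, and the empty word has value~$0$.
Then $[uw] = B^{|w|}[u] + [w]$, and $w \mapsto [w]$ is a bijection from
$\Sigma^k$ to $\{0,\ldots,B^k-1\}$ for each~$k$.

We use Savitch's theorem~\cite{Savitch70} in the form $\NPSPACE = \PSPACE$.

\section{Reachability in Affine Register Machines} \label{sec-main}

This section proves the following theorem.
Its first sentence is due to~\cite{JK20}, and its second to~\cite{TZX26}.

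\begin{theorem} \label{thm-main}
It is \PSPACE-complete to decide whether $(q,x) \to^* (r,y)$ holds for two given
configurations of a given affine register machine.
Hardness holds even for machines with one state and parallel transitions.
\end{theorem}

\subsection{Lower Bound} \label{sec-lower}

Fix an alphabet $\Sigma = \{0,\ldots,B-1\}$ and a length~$N$.
A \emph{rule} is a pair $(u,v)$ of words of a common length $k \le N$.
It allows the rewriting $uw \Rightarrow wv$ for every $w \in \Sigma^{N-k}$.
To the rule we assign the affine function
\[
 f_{u,v}(x) \ := \ B^k x - B^N [u] + [v].
\]

\begin{lemma} \label{lem-rule}
Let $x \in \Z$ and $t \in \Sigma^N$.
Then $f_{u,v}(x) = [t]$ if and only if $x = [uw]$ and $t = wv$ for some
$w \in \Sigma^{N-k}$.
\end{lemma}
\begin{proof}
Write $x = B^{N-k}[u] + z$ with $z \in \Z$, and $t = wv'$ with $|v'| = k$.
Then
\[
 f_{u,v}(x) \ = \ B^k z + [v]
 \qquad \text{and} \qquad
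 [t] \ = \ B^k [w] + [v'].
\]
By uniqueness of division with remainder by~$B^k$, these numbers are equal if
and only if $z = [w]$ and $v = v'$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-main}]
Take any language in \PSPACE\ and a deterministic one-tape Turing machine~$\T$
that decides it.
We make the usual assumptions.
On input~$I$, the head moves left or right in each step and stays within the
first $s$ cells, where $s \ge |I|+2$ is given by a polynomial in~$|I|$.
The machine accepts by entering the state $p_\acc$, and it does so only with a
blank tape and the head on the first cell.

Identify the states and tape letters of~$\T$ with distinct digits
$0,\ldots,B-1$, and put $N := s+1$.
A \emph{snapshot} of~$\T$ is the word in~$\Sigma^N$ that lists the $s$ cells,
with the state inserted just before the scanned cell.
With $\blank$ for the blank, the initial and accepting snapshots are
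$t_\init := p_\init\, I\, \blank^{s-|I|}$ and $t_\acc := p_\acc\, \blank^s$.
Take the following rules:
\begin{itemize}
\item $(c,\,c)$ for every $c \in \Sigma$;
\item $(pg,\,hp')$ if, in state $p$ reading~$g$, the machine writes~$h$, moves
right and enters~$p'$;
\item $(cpg,\,p'ch)$ for every tape letter~$c$ if, in state $p$ reading~$g$, the
machine writes~$h$, moves left and enters~$p'$.
\end{itemize}
A step of~$\T$ is then a replacement of a snapshot $\alpha u \beta$ by
$\alpha v \beta$, where $(u,v)$ is a rule of the second or third kind.

We claim that the words derivable from $t_\init$ by~$\Rightarrow$ are exactly
the rotations of the snapshots in the computation on~$I$.
The rules of the first kind rotate a word by one letter.
So a step from $\alpha u \beta$ to $\alpha v \beta$ is simulated by
\[
 \alpha u \beta \ \Rightarrow^* \ u \beta \alpha
 \ \Rightarrow \ \beta \alpha v \ \Rightarrow^* \ \alpha v \beta .
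\]
Conversely, let $uw$ be a rotation of a snapshot~$t$ of the computation, where
$(u,v)$ is of the second or third kind.
The word~$t$ has only one state letter, and the scanned letter follows it.
Hence the rule belongs to the instruction that $\T$ executes at~$t$.
As the head stays within the $s$ cells, this occurrence of~$u$ does not wrap
around the ends of~$t$.
Thus $t = \alpha u \beta$ with $w = \beta\alpha$, and $wv$ is a rotation of the
next snapshot $\alpha v \beta$.
This proves the claim.
In particular, $\T$ accepts~$I$ if and only if $t_\init \Rightarrow^* t_\acc$.

Now take the register machine with one state~$q$ and a transition labelled
$f_{u,v}$ for each rule $(u,v)$.
By Lemma~\ref{lem-rule}, every derivation gives a run.
By the same lemma, applied from the last step back to the first, every run that
ends in the value $[t_\acc]$ has values $[t_0],\ldots,[t_\ell]$ for some
derivation $t_0 \Rightarrow \cdots \Rightarrow t_\ell = t_\acc$ in~$\Sigma^N$.
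Since $[\cdot]$ is injective on~$\Sigma^N$, we obtain
\[
 \T \text{ accepts } I
 \quad \Longleftrightarrow \quad
 (q,[t_\init]) \to^* (q,[t_\acc]).
\]
The rules do not depend on~$I$, and all numbers have $O(N)$ bits and can be
computed in polynomial time.
\end{proof}

\subsection{Upper Bound} \label{sec-upper}

We decide $(q,x) \to^* (r,y)$ nondeterministically.
Two preliminary steps make all slopes positive.
\begin{itemize}
\item
Guess whether the run uses a transition of slope~$0$.
If so, guess the last one, $p \trans{0x+b} p'$, check that the graph of the
machine has a path from $q$ to~$p$, and make $(p',b)$ the new start $(q,x)$.
In either case, delete all transitions of slope~$0$.
\item
Store a sign $\sigma \in \{1,-1\}$ in the state, so that $((p,\sigma),z)$ stands
for $(p,\sigma z)$.
A transition $p \trans{ax+b} p'$ becomes
$(p,\sigma) \trans{|a|x+\sigma' b} (p',\sigma')$ with
$\sigma' = \sigma \operatorname{sgn}(a)$.
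This is correct because $a\sigma z + b = \sigma'(|a|z + \sigma' b)$.
The start is $((q,1),x)$, and the target is $((r,\sigma),\sigma y)$ for a
guessed~$\sigma$.
\end{itemize}
So assume that all slopes are at least~$1$.
Let $n := |Q|$, and let $m$ be the maximum of $1$, $|y|$ and the absolute values
of the offsets.
For every transition and every $z \ge 0$ we have
\begin{equation} \label{eq-drop}
 az+b \ \ge \ z-m,
 \qquad \text{and} \qquad
 az+b \ \ge \ 2z-m \ \text{ if } a \ne 1.
\end{equation}
Put $K := (2n+3)m$ and $H := K + n^2m^2$.

The values along a run may be too large to store, so we skip the parts that
rise above~$H$.
For $d \ge 1$, a \emph{$d$-cycle} is a simple cycle of transitions of slope~$1$
whose offsets sum to~$-d$.
Going around it subtracts $d$ from the register, and $d \le nm$.
Let $G_d$ be the graph on $Q \times \Z/d\Z$ obtained by reducing all steps
modulo~$d$.
For $z > H$ and $0 \le z' \le K$, there is a \emph{jump} from $(p,z)$ to
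$(p',z')$ if, for some~$d$, the state $p'$ lies on a $d$-cycle and $G_d$ has a
path from $(p, z \bmod d)$ to $(p', z' \bmod d)$.

\begin{lemma} \label{lem-jump}
Let $p \in Q$ and $z > H$.
\begin{enumerate}
\item If there is a jump from $(p,z)$ to $(p',z')$, then $(p,z) \to^* (p',z')$.
\item For every run from $(p,z)$ to $(r,y)$, there is a jump from $(p,z)$ to a
later configuration of that run.
\end{enumerate}
\end{lemma}
\begin{proof}
For item~1, take a shortest path in~$G_d$ as in the definition of the jump.
It has fewer than $nd \le n^2m$ edges.
Execute its transitions from $(p,z)$.
By~\eqref{eq-drop}, the register stays above $H - n^2m^2 = K \ge z'$.
So we arrive at $(p', z'+kd)$ for some integer $k \ge 1$, and $k$ rounds of the
$d$-cycle lead to $(p',z')$.

For item~2, let $z = z_0, \ldots, z_\ell = y$ be the values of the run.
Let $j$ be least with $z_j \le (n+2)m$, and let $i \le j$ be least with
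$z_i,\ldots,z_j \le K$.
Then $i \ge 1$ and $z_{i-1} > K$.
By~\eqref{eq-drop} and the choice of~$j$, we have $z_i > K-m$, and
$z_i,\ldots,z_j$ all lie in $[0,K]$.
Each step between positions $i$ and~$j$ has slope~$1$: it starts above $(n+2)m$,
so with a larger slope it would end above $2(n+2)m - m = K$.
Together these steps lower the register by
\[
 z_i - z_j \ > \ K - m - (n+2)m \ = \ nm .
\]
Split their transitions into simple cycles and one simple path, by cutting out a
cycle whenever a state repeats.
The simple path lowers the register by at most $(n-1)m$, so one of the cycles is
a $d$-cycle for some $d \ge 1$.
Let $p'$ be a state on it.
The run visits $(p',z_k)$ at some position $k$ with $i \le k \le j$, and its
first $k$ steps, reduced modulo~$d$, form the required path in~$G_d$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
Negating all register values and all offsets preserves runs, slopes, $n$
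and~$m$.
This symmetry defines jumps from values $z < -H$, and Lemma~\ref{lem-jump} holds
for them too.

The procedure stores one configuration $(p,z)$, initially $(q,x)$, and accepts
when it equals $(r,y)$.
Until then, it guesses and takes a step if $|z| \le H$, and a jump if $|z| > H$.
It verifies a jump by guessing the $d$-cycle and then the path in~$G_d$, one
edge at a time.
Every stored value is $x$, or lies in $[-K,K]$, or is one step away from
$[-H,H]$.
Since also $d \le nm$, polynomial space suffices.

If the procedure accepts, then $(q,x) \to^* (r,y)$ by item~1 of
Lemma~\ref{lem-jump}.
Conversely, fix a run from $(q,x)$ to $(r,y)$.
From any position of this run other than the last, a step or, by item~2, a jump
leads to a later position.
Hence the procedure can accept.
Savitch's theorem completes the proof.
\end{proof}

\section{Conclusion} \label{sec-conclusion}

Each half of the theorem of Jaax and Kiefer comes down to one fact.
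Reachability is \PSPACE-hard because a length-preserving Post rule is an affine
function.
It is in \PSPACE\ because, once the slopes are positive, a long descent must
pass a cycle that subtracts a constant, and before that cycle a large value
matters only modulo this constant.

Our stateless instances use the slopes $B$, $B^2$ and~$B^3$.
They do not settle the complexity of stateless reachability when all slopes
equal~$2$, which is left open in~\cite{TZX26}.

\end{document}
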